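\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\icv}{\preceq_{icv}}
\newcommand{\cvx}{\preceq_{cvx}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Convex ordering of one-dimensional SDEs\\ with measurable diffusion coefficients}
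\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es compared two one-dimensional Brownian diffusions with ordered Lipschitz coefficients, one of the drifts being convex, along convex functions at one instant and along directionally convex functionals of the path. We prove that the diffusion coefficients need no regularity. They may be Borel, time-dependent and degenerate, as long as the equations are well posed in law. It is even enough that one reference equation with convex drift is well posed, and the larger process may then be any It\^o process with larger drift and volatility. Given existence of solutions, this uniqueness assumption is also necessary. The proof switches off the noise of the smaller process wherever its call prices reach those of the larger one, and shows that the resulting schemes converge to a solution of the original equation.
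\end{abstract}

\section{Introduction}

Consider two one-dimensional stochastic differential equations on $[0,T]$,
\begin{equation}\label{eq:two}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad dY_t=\beta(t,Y_t)\,dt+\vartheta(t,Y_t)\,dW_t,
\end{equation}
with $b\le\beta$ and $0\le\sigma\le\vartheta$. We ask when $Y$ dominates $X$ in a convex order. In a local volatility model, this says that the price of a convex claim increases with the volatility. The question goes back to Hajek~\cite{Haj}, who assumed the coefficients of $Y$ to be convex. For martingales and functions of the terminal value, that assumption was removed by El Karoui, Jeanblanc and Shreve~\cite{EJS} using stochastic flows, and by Hobson~\cite{Hob} using a time change. Janson and Tysk~\cite{JT} carried out the time change for coefficients that are measurable in time and locally $\frac12$-H\"older in space. Backhoff, Ley and Unterberger~\cite{BLU} recently gave a new approach in the Lipschitz case. The related propagation of convexity, namely the convexity of $x\mapsto\E f(X^x_T)$ for convex $f$, was obtained for all continuous strong Markov martingales by Lowther~\cite{Low1}, following~\cite{Hob}. Schied and Stadje~\cite{SS} treated directionally convex payoffs under smoothness assumptions. The comparison theorem of Jourdain and Pag\`es~\cite{JP} covers both a convex drift and directionally convex functionals of the whole path. It requires the four coefficients to be Lipschitz in space.

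We show that the regularity of $\sigma$ and $\vartheta$ plays no role. Let all coefficients be Borel with linear growth. Our main result, Theorem~\ref{thm:path}, gives the conclusions of~\cite{JP} in each of the following situations.
\begin{itemize}
\item There is a function $c$, convex in space, with $b\le c\le\beta$, such that the equation with coefficients $(c,\sigma)$ is well posed in law. Nothing more is asked of $b$, $\beta$ or $\vartheta$, and $Y$ need not be Markov.
\item Both equations in \eqref{eq:two} are well posed in law, $b$ is Lipschitz and $\beta$ is convex.
\end{itemize}
Neither continuity nor ellipticity is assumed, and strong solutions need not exist. Among equations with convex drift that have solutions, the comparison principle is in fact \emph{equivalent} to uniqueness in law (Proposition~\ref{prop:nec}). To our knowledge, the comparison in this generality is new even for martingales at one instant.

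The usual arguments do not reach this setting. Euler schemes and regularised equations need not converge to a solution when $\sigma$ is discontinuous and degenerate. The time change method compares two ordinary differential equations, and for a Borel right-hand side uniqueness does not imply comparison. For instance, let $g(t,\tau)=1$ off the line $\{\tau=t/2\}$ and $g=\frac14$ on it. The only solution of $\dot\tau=g(t,\tau)$ from $0$ is $\tau=t$, but $t/2$ is a smaller supersolution.

We leave $\sigma$ unchanged and use the exact dynamics of $X$ as a building block. We switch off its noise at the levels $z$ where $\E(X_t-z)^+$ is about to exceed $\E(Y_t-z)^+$. Every limit $Z$ of these schemes is dominated by $Y$, and solves the equation of $X$ away from the set where the two call functions touch. On that set, $Z$ has no more mass than $Y$ and at least as much expected local time. This forces its volatility to be $\sigma$ there too, so $Z$ has the law of $X$ by uniqueness.

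Several ingredients are borrowed. Stopping on the contact set of two potentials is the mechanism of Root's embedding~\cite{Root,CW}. Call functions of irregular processes are studied through local times in~\cite{Low2}. Passing to the limit in measurable coefficients by an occupation estimate is Krylov's method~\cite{Kry}; see also~\cite{RS}. The coalescing coupling is used in~\cite{Hob,Low1}. The induction from one instant to several is the usual one for directional convexity~\cite{MS,SS,JP}.

Section~\ref{sec:setting} contains the definitions and recalls the Lipschitz theorem. Our results are stated in Section~\ref{sec:main}. The schemes are studied in Section~\ref{sec:schemes}, and the results are deduced from them in Section~\ref{sec:proofs}. The appendix proves the occupation estimate.

\paragraph{Notation}
\begin{itemize}
\item $\cC=\cC([0,T],\R)$ carries the sup-norm $\|\cdot\|_\infty$ and the pointwise order.
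\item $\cL(U)$ is the law of $U$, and $\Rightarrow$ denotes convergence in law.
\item $C^U(t,z)=\E(U_t-z)^+$ is the call function of a process $U$.
\item Relations between drifts or volatilities of processes hold $dt\otimes\P$-a.e.
\end{itemize}

\section{Convex orderings and weak solutions}\label{sec:setting}

\begin{Definition}[Orderings]
$(a)$ For integrable real random variables, $U\cvx V$ (resp.\ $U\icv V$) means that $\E f(U)\le\E f(V)$ for every convex (resp.\ non-decreasing convex) $f:\R\to\R$.

$(b)$ A function $F$ on $\R^m$ or on $\cC$ is \emph{directionally convex} if
\[
F(x+y+z)-F(x+y)-F(x+z)+F(x)\ge0\quad\mbox{for all }x\mbox{ and all }y,z\ge0 .
\]
For $p\in[1,\infty)$, $\cD_p$ is the class of continuous directionally convex functions such that $|F(x)|\le C_F(1+\|x\|_\infty^p)$, and $\cD_p^\uparrow$ is the subclass of non-decreasing ones. For continuous processes, $X\preceq_{dircvx(p)}Y$ (resp.\ $X\preceq_{diricv(p)}Y$) means that $\E F(X)\le\E F(Y)$ for all $F\in\cD_p$ (resp.\ $F\in\cD_p^\uparrow$).
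\end{Definition}

Recall that $U\icv V$ if and only if $\E(U-z)^+\le\E(V-z)^+$ for all $z$, and that $U\cvx V$ if and only if moreover $\E U=\E V$. By telescoping, a continuous function on $\R^m$ is directionally convex if and only if it is convex in each variable and its positive-step increments in each variable are non-decreasing in the other variables.

An \emph{It\^o process} is a continuous semimartingale, on some filtered probability space, of the form
\[
U_t=U_0+\int_0^tb^U_r\,dr+M^U_t,\qquad \langle M^U\rangle_t=\int_0^ta^U_r\,dr,
\]
where $M^U$ is a continuous local martingale. We write $U\in\cH^p$ if $U_0$, $\int_0^T|b^U_t|dt$ and $\langle M^U\rangle_T^{1/2}$ are in $L^p$. Then $\|U\|_\infty\in L^p$ and $M^U$ is a martingale.

A \emph{coefficient} is a Borel function $f:[0,T]\times\R\to\R$ with $|f(t,x)|\le L(1+|x|)$ for some $L$. Diffusion coefficients are non-negative. The words convex, affine and Lipschitz refer to the variable $x$, the last one uniformly in $t$. A convex coefficient is automatically $L$-Lipschitz.

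\begin{Definition}[Solutions and supersolutions]
An It\^o process $U$ is a \emph{solution} of $\cE(b,\sigma)$ if $b^U_t=b(t,U_t)$ and $a^U_t=\sigma^2(t,U_t)$. It is a \emph{supersolution} if $b^U_t\ge b(t,U_t)$ and $a^U_t\ge\sigma^2(t,U_t)$. The equation is \emph{well posed} if, for every $(s,x)$, it has a solution on $[s,T]$ started from $x$, and the law $P_{s,x}$ of this solution is unique. We then write $P_{s,t}(x,dy)$ for its marginal at time $t$, and $X^x$ for a process with law $P_{0,x}$.
\end{Definition}

Solutions in this sense are the weak solutions of the SDE. They belong to $\cH^p$ when their initial value is in $L^p$. We use three standard facts.

\smallskip\noindent
{\bf F1} (\cite[Theorems 21.10 and 21.11]{Kal}, \cite[Chapter 6]{SV}). If $\cE(b,\sigma)$ is well posed, then $(s,x)\mapsto P_{s,x}$ is Borel. A solution with law $\mu$ at time $s$ has law $\int P_{s,x}\,\mu(dx)$ on $[s,T]$, and is Markov with kernels $P_{s,t}$. An It\^o process $U$ can be continued from a stopping time $\theta$ with the conditional law $P_{\theta,U_\theta}$, and the result is an It\^o process which satisfies the equation after $\theta$.

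\smallskip\noindent
{\bf F2} (\cite[Sections VI.6 and IX.1]{JS}). Let $M^n$ be continuous local martingales and $U^n$ continuous adapted vector-valued processes with $(U^n,M^n)\Rightarrow(U,M)$. Then $M$ is a local martingale in the filtration of $(U,M)$, and $(U^n,M^n,\langle M^n\rangle)\Rightarrow(U,M,\langle M\rangle)$.

\smallskip\noindent
{\bf F3} (\cite[Section VI.1]{RY}). For $U\in\cH^1$, let $\lambda^U_z(dt)$ be the expectation of the local time measure of $U$ at level $z$. Tanaka's formula and the occupation formula give, for Borel $g\ge0$,
\begin{align}
C^U(t,z)&=C^U(0,z)+\int_0^t\E\big[b^U_r\1_{\{U_r>z\}}\big]dr+\tfrac12\lambda^U_z([0,t]),\label{eq:tanaka}\\
\E\int_0^Tg(t,U_t)\,a^U_t\,dt&=\int_\R\int_0^Tg(t,z)\,\lambda^U_z(dt)\,dz.\label{eq:occ}
\end{align}

The result that we extend is the following.\footnote{In the arXiv version of \cite[Theorem 3.10]{JP}, the symbols of the two orderings are interchanged.}

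\begin{Theorem}[{\cite[Theorems 3.2 and 3.10]{JP}}]\label{thm:JP}
Let $X,Y$ solve \eqref{eq:two} with four Lipschitz coefficients such that $b\le\beta$ and $\sigma\le\vartheta$, and let $X_0,Y_0\in L^p$. If $b$ or $\beta$ is convex and $X_0\icv Y_0$, then $X_T\icv Y_T$ and $X\preceq_{diricv(p)}Y$. If $b=\beta$ is affine and $X_0\cvx Y_0$, then $X_T\cvx Y_T$ and $X\preceq_{dircvx(p)}Y$.
\end{Theorem}

\section{Main results}\label{sec:main}

\subsection{$1$-marginal ordering without regularity of the diffusion coefficient}

\begin{Theorem}\label{thm:marg}
Let $b,c,\sigma$ be coefficients with $b$ Lipschitz, $c$ convex and $b\le c$. Assume that $\cE(b,\sigma)$ is well posed. Let $X\in\cH^1$ be a solution of $\cE(b,\sigma)$, let $Y\in\cH^1$ be a supersolution of $\cE(c,\sigma)$, and let $t\in[0,T]$.

\smallskip\noindent
$(a)$ {\em Non-decreasing convex ordering.} If $X_0\icv Y_0$, then $X_t\icv Y_t$. When $b=c$, the map $x\mapsto\E f(X^x_t)\in\R\cup\{+\infty\}$ is non-decreasing and convex for every non-decreasing convex $f$.

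\smallskip\noindent
$(b)$ {\em Convex ordering.} Assume that $b=c$ is affine and $b^Y_r=c(r,Y_r)$. If $X_0\cvx Y_0$, then $X_t\cvx Y_t$. The map $x\mapsto\E f(X^x_t)$ is convex for every convex $f$.
\end{Theorem}

The theorem applies on any interval $[s,T]$, by a shift of time. The last assertion of $(b)$ is known~\cite{Hob,Low1}.

\subsection{Necessity of the assumptions}

\begin{Proposition}\label{prop:nec}
$(a)$ Let $c$ be convex, and assume that $\cE(c,\sigma)$ has a solution from every $(s,x)$. Then $\cE(c,\sigma)$ is well posed if and only if $X_t\icv Y_t$ for all $s\le t$, all $x$, every solution $X$ and every supersolution $Y\in\cH^1$ started from $(s,x)$.

\smallskip\noindent
$(b)$ Let $b,\beta,\sigma,\vartheta$ be continuous coefficients such that both equations in \eqref{eq:two} are well posed. Assume that $X_s\icv Y_s$ implies $X_t\icv Y_t$, for all $s<t$ and all solutions on $[s,T]$ with finitely supported initial laws. Then $\sigma\le\vartheta$, and there is a convex coefficient $c$ with $b\le c\le\beta$.
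\end{Proposition}

\subsection{Directionally convex functionals}

\begin{Theorem}\label{thm:path}
Let $p\in[1,\infty)$ and $X,Y\in\cH^p$. Consider the following two assumptions.
\begin{itemize}
\item[{\rm(A)}] There are coefficients $c,\sigma$ such that $c$ is convex, $\cE(c,\sigma)$ is well posed, and
\[
b^X_t\le c(t,X_t),\quad a^X_t=\sigma^2(t,X_t),\qquad b^Y_t\ge c(t,Y_t),\quad a^Y_t\ge\sigma^2(t,Y_t).
\]
\item[{\rm(B)}] $X$ and $Y$ solve well-posed equations $\cE(b,\sigma)$ and $\cE(\beta,\vartheta)$, where $b$ is Lipschitz, $\beta$ is convex, $b\le\beta$ and $\sigma\le\vartheta$.
\end{itemize}
$(a)$ {\em Non-decreasing directionally convex ordering.} Under {\rm(A)} or {\rm(B)},
\[
X_0\icv Y_0\ \Longrightarrow\ X\preceq_{diricv(p)}Y.
\]
$(b)$ {\em Directionally convex ordering.} Under {\rm(A)} with $c$ affine, $b^X_t=c(t,X_t)$ and $b^Y_t=c(t,Y_t)$,
\[
X_0\cvx Y_0\ \Longrightarrow\ X\preceq_{dircvx(p)}Y.
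\]
$(c)$ {\em Propagation.} For a well-posed equation with convex drift, $x\mapsto\E F(X^x)$ is non-decreasing and convex for all $F\in\cD_p^\uparrow$. If the drift is affine, this map is convex for all $F\in\cD_p$.
\end{Theorem}

Theorem~\ref{thm:JP} follows from (A) with $c=b$ or $c=\beta$. By (A) when $b$ is convex, and by (B) when $\beta$ is convex, it remains true when $\sigma$ and $\vartheta$ are merely Borel and the two equations are well posed.

\begin{Example}
The equation $\cE(c,\sigma)$ is well posed in each of the following cases.
\begin{itemize}
\item $c$ is convex and $\sigma$ is locally $\frac12$-H\"older in $x$, uniformly in $t$ (Yamada--Watanabe, \cite[Proposition 5.2.13]{KS}).
\item $c$ is convex and $\sigma$ is Borel and locally bounded away from $0$ (\cite[Exercise 7.3.3]{SV}, with Girsanov's theorem and localisation).
\item $c(t,x)=r(t)x$ and $\sigma(t,x)=x^+\gamma(t,x)$, with $r$ bounded and $\gamma$ Borel, bounded and bounded away from $0$. This reduces to the previous case by taking logarithms.
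\item $c=0$, $\sigma=\sigma(x)$, and $\sigma$ vanishes exactly at the points near which $\sigma^{-2}$ is not integrable (Engelbert--Schmidt, \cite[Theorem 5.5.7]{KS}).
\end{itemize}
In each case Theorem~\ref{thm:path}$(a)$ applies to all weak solutions of \eqref{eq:two} with initial values in $L^p$, for arbitrary coefficients $b\le c\le\beta$ and $\vartheta\ge\sigma$. Neither equation in \eqref{eq:two} has to be well posed.
\end{Example}

\begin{Remark}
Two variants are not settled here. We do not know whether $a^X_t\le\sigma^2(t,X_t)$ suffices in (A), nor whether $b$ may be merely Borel in (B) when $\cE(\beta,\sigma)$ is not well posed.
\end{Remark}

\begin{Remark}
The directionally convex function $(x,y)\mapsto xy$ has no Lipschitz minorant. Hence the approximation statement of \cite[Lemma 3.7]{JP} does not hold as written, and we do not use it. Likewise, $\omega\mapsto\omega(0)\omega(T)$ is a continuous directionally convex functional with no continuous affine minorant, which answers a question raised after that lemma.
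\end{Remark}

\section{Convergence and ordering of schemes with a barrier}\label{sec:schemes}

In this section $b$ is Lipschitz and $\cE(b,\sigma)$ is well posed. The constant $L$ bounds the growth of all coefficients and the Lipschitz constant of $b$.

For a law $\mu_0$ with finite first moment, let $\cS(\mu_0)$ be the class of It\^o processes $U$ with $\cL(U_0)=\mu_0$, $b^U_t=b(t,U_t)$ and $a^U_t\le L^2(1+|U_t|)^2$. The Burkholder--Davis--Gundy and Gronwall inequalities give, for $q\ge1$ and $U\in\cS(\mu_0)$,
\begin{equation}\label{eq:mom}
\E\big[\|U\|_\infty^q\,\big|\,U_0\big]\le C_q(1+|U_0|)^q,\qquad
\E\big[|U_t-U_s|^q\,\big|\,U_0\big]\le C_q(1+|U_0|)^q|t-s|^{q/2}.
\end{equation}
Thus $\cS(\mu_0)$ is tight and bounded in $\cH^1$, and $\|U\|_\infty$ is uniformly integrable over this class.

\subsection{Convergence}

\begin{Lemma}\label{lem:feller}
For each $s$, the map $x\mapsto P_{s,x}$ is weakly continuous and stochastically non-decreasing.
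\end{Lemma}

\begin{proof}
Let $x\le y$, and let $U,V$ be independent solutions from $(s,x)$ and $(s,y)$. Replace $V$ by $U$ after they first meet. The new $V$ is still a solution, so its law is $P_{s,y}$, and $U\le V$. Since $b$ is Lipschitz, $e^{-L(t-s)}(V_t-U_t)$ is a non-negative supermartingale. Hence $\P(\sup_t|V_t-U_t|\ge\eta)\le e^{LT}(y-x)/\eta$.
\end{proof}

The next lemma is a one-dimensional form of Krylov's estimate. It is proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem:kry}
Let $U\in\cH^1$ and $K=\E|U_T-U_0|+\E\int_0^T|b^U_t|dt$. For every Borel $g\ge0$,
\[
\E\int_0^T\sqrt{a^U_t}\;g(t,U_t)\,dt\le\sqrt K\,\|g\|_{L^2([0,T]\times\R)}.
\]
\end{Lemma}

Weak limits of approximate solutions need not be solutions, but two properties do pass to the limit.

\begin{Proposition}\label{prop:lim}
Let $Z^n$ be It\^o processes with drift $b(t,Z^n_t)$, and let $\Delta^n$ be continuous adapted processes, such that $(Z^n,\Delta^n)\Rightarrow(Z,\Delta)$. Then $M=Z-Z_0-\int_0^\cdot b(r,Z_r)dr$ is a local martingale, and the following hold.

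\smallskip\noindent
$(a)$ If $a^{Z^n}_t=\sigma^2(t,Z^n_t)$ on $\{\Delta^n_t>0\}$, then a.s.\ $d\langle M\rangle_t=\sigma^2(t,Z_t)\,dt$ on $\{t:\Delta_t>0\}$.

\smallskip\noindent
$(b)$ If $Z^n\in\cS(\mu_0)$ and $a^{Z^n}_t\le\sigma^2(t,Z^n_t)$, then $Z\in\cS(\mu_0)$ and $a^Z_t\le\sigma^2(t,Z_t)$.
\end{Proposition}

\begin{proof}
Since $b$ is Lipschitz, $M^{Z^n}$ is a fixed continuous function of $Z^n$. By F2, $M$ is a local martingale and $(Z^n,\langle M^{Z^n}\rangle)\Rightarrow(Z,\langle M\rangle)$.

$(a)$ Fix $r\in[0,T)$ and set $\theta^n=\inf\{t\ge r:\Delta^n_t\le0\}\wedge T$. Let $V^n$ be equal to $Z^n$ on $[r,\theta^n]$, and continue it after $\theta^n$ as in F1. Then $V^n$ solves $\cE(b,\sigma)$ on $[r,T]$, so its law is $\int P_{r,x}\,\cL(Z^n_r)(dx)$. By Lemma~\ref{lem:feller}, these laws converge to $\int P_{r,x}\,\cL(Z_r)(dx)$, which is the law of a solution.

Along a subsequence, $(Z^n,\Delta^n,\theta^n,V^n)\Rightarrow(Z,\Delta,\theta,V)$. The conditions ``$V=Z$ on $[r,\theta]$'' and ``$\theta=T$ or $\Delta_\theta\le0$'' are closed, so they hold in the limit. Hence $V=Z$ on $[r,r']$ whenever $\Delta>0$ on $[r,r']$. Each of $V$ and $Z$ is a semimartingale in its own filtration, and quadratic variations are limits in probability of sums of squared increments. On the event that $\Delta>0$ on $[r,r']$, we therefore have
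\[
\langle M\rangle_{r'}-\langle M\rangle_r=\int_r^{r'}\sigma^2(t,V_t)\,dt=\int_r^{r'}\sigma^2(t,Z_t)\,dt\quad\mbox{a.s.}
\]
This is a property of the law of $(Z,\Delta)$. Letting $r<r'$ range over the rationals proves $(a)$.

$(b)$ The inequality $d\langle M\rangle_t\le L^2(1+|Z_t|)^2dt$ passes to the limit, so $Z\in\cS(\mu_0)$. Let $\chi:\R\to[0,1]$ and $g:[0,T]\times\R\to\R$ be continuous with compact support. For $\omega\in\cC$ and non-decreasing $q\in\cC$, set
\[
J_g(\omega,q)=\sup_{\varphi}\int_0^T\varphi(t)\chi(\omega_t)\big(dq_t-g^2(t,\omega_t)\,dt\big),
\]
the supremum being over continuous $\varphi:[0,T]\to[0,1]$. The functional $J_g$ is non-negative and lower semi-continuous. It equals $\int_0^T\chi(\omega_t)(\dot q_t-g^2(t,\omega_t))^+dt$ when $q$ is absolutely continuous.

For real numbers with $0\le\sqrt a\le\sigma$, we have $a\le\sqrt a\,\sigma\le\frac12a+\frac12g^2+\sqrt a\,|\sigma-g|$, hence $(a-g^2)^+\le2\sqrt a\,|\sigma-g|$. Lower semi-continuity and Lemma~\ref{lem:kry}, applied to $Z^n$, yield
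\[
\E\int_0^T\chi(Z_t)\big(a^Z_t-g^2(t,Z_t)\big)^+dt\le\liminf_n\E J_g\big(Z^n,\langle M^{Z^n}\rangle\big)\le C\,\|\chi(\sigma-g)\|_{L^2},
\]
with $C$ independent of $g$. Choose $g_j\to\sigma$ in $L^2$ and Lebesgue-a.e.\ on $[0,T]\times\operatorname{supp}\chi$. Lemma~\ref{lem:kry}, applied to $Z$ and to the exceptional null set, shows that $g_j(t,Z_t)\to\sigma(t,Z_t)$ a.e.\ on $\{a^Z_t>0,\ \chi(Z_t)>0\}$. Fatou's lemma gives $\E\int_0^T\chi(Z_t)(a^Z_t-\sigma^2(t,Z_t))^+dt=0$, and $\chi$ is arbitrary.
\end{proof}

\subsection{Ordering}

Let $c\ge b$ be a convex coefficient. Its convexity enters through the functions
\[
h_{t,z}(y)=\1_{\{y>z\}}\big(c(t,y)-c(t,z)+L(y-z)\big).
\]
Each $h_{t,z}$ is convex, vanishes on $(-\infty,z]$, and has slopes in $[0,2L]$. Hence $h_{t,z}(y)=\int(y-w)^+\pi(dw)$ for a non-negative measure $\pi$ of mass at most $2L$. For integrable processes $U$ and $Y$, it follows that
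\begin{equation}\label{eq:h}
\E h_{t,z}(U_t)-\E h_{t,z}(Y_t)\le2L\sup_w\big(C^U(t,w)-C^Y(t,w)\big)^+ .
\end{equation}

\begin{Proposition}[The barrier scheme]\label{prop:scheme}
Let $Y\in\cH^1$ be a supersolution of $\cE(c,\sigma)$, and let $\mu_0\icv\cL(Y_0)$. There are numbers $\eps_n\to0$ and processes $Z^n\in\cS(\mu_0)$ with $a^{Z^n}_t\le\sigma^2(t,Z^n_t)$ such that $D^n=C^{Z^n}-C^Y$ satisfies
\begin{itemize}
\item[$(i)$] $a^{Z^n}_t=\sigma^2(t,Z^n_t)$ on $\{D^n(t,Z^n_t)<0\}$;
\item[$(ii)$] $D^n\le2e^{2LT}\eps_n$ on $[0,T]\times\R$.
\end{itemize}
\end{Proposition}

\begin{proof}
{\sc Step 1} ({\em A uniform modulus}). For $U\in\cS(\mu_0)$, put $D^U=C^U-C^Y$. By \eqref{eq:mom} and Markov's inequality, there is a constant $C$, independent of $U$, such that $|D^U|\le C$ and
\[
|D^U(t,z)-D^U(s,z)|\le C\sqrt{|t-s|}+\E|Y_t-Y_s|,\qquad
|\partial_z^+D^U(t,z)|=|\P(Y_t>z)-\P(U_t>z)|\le\frac C{1+|z|}.
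\]
The map $t\mapsto Y_t$ is uniformly continuous in $L^1$. Hence there is a non-decreasing function $\delta>0$ on $(0,T]$, with $\delta(0+)=0$ and independent of $U$, such that
\begin{equation}\label{eq:mod}
\big|e^{Lt}D^U(t,\gamma_t)-e^{Ls}D^U(s,\gamma_s)\big|\le\delta(t-s),\qquad s<t,
\end{equation}
for every absolutely continuous curve $\gamma$ with $|\dot\gamma|\le L(1+|\gamma|)$. We set $\eps_n=\delta(T/n)$.

\smallskip
{\sc Step 2} ({\em Construction}). Let $\Phi_t(k)$ be the solution of $\dot y=c(t,y)$ with $y_0=k$. The map $(t,k)\mapsto(t,\Phi_t(k))$ is a homeomorphism of $[0,T]\times\R$. Put $t_i=iT/n$ and
\[
d^n(t,k)=e^{Lt}D^n(t,\Phi_t(k)).
\]
Start $Z^n$ with law $\mu_0$. Once it is built on $[0,t_i]$, the deterministic closed set
\[
\Gamma_i=\{k\in\R:d^n(t_i,k)\ge\eps_n\}
\]
is known. Continue $Z^n$ with the conditional law $P_{t_i,Z^n_{t_i}}$ until
\[
\rho_i=\inf\{t\ge t_i:Z^n_t\in\Phi_t(\Gamma_i)\}\wedge t_{i+1},
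\]
and let it follow the ordinary equation $\dot y=b(t,y)$ on $[\rho_i,t_{i+1}]$. Then $Z^n\in\cS(\mu_0)$, and $a^{Z^n}_t=\sigma^2(t,Z^n_t)\1_{\{t<\rho_i\}}$ on $[t_i,t_{i+1})$.

If $\rho_i\le t<t_{i+1}$, then $Z^n_{\rho_i}=\Phi_{\rho_i}(k)$ for some $k\in\Gamma_i$. Apply \eqref{eq:mod} to the curve equal to $\Phi_\cdot(k)$ on $[t_i,\rho_i]$ and to $Z^n$ on $[\rho_i,t]$. This gives $e^{Lt}D^n(t,Z^n_t)\ge d^n(t_i,k)-\eps_n\ge0$, which proves $(i)$.

\smallskip
{\sc Step 3} ({\em The upper bound}). Fix $k$ and write $k_r=\Phi_r(k)$. Let $V$ be $Z^n$ or $Y$, and let $\ell^V$ be the local time of $V-k_\cdot$ at $0$. Tanaka's formula gives, for $s\le t$,
\begin{align*}
e^{Lt}C^V(t,k_t)-e^{Ls}C^V(s,k_s)={}&\int_s^te^{Lr}\,\E h_{r,k_r}(V_r)\,dr\\
&+\int_s^te^{Lr}\,\E\big[\1_{\{V_r>k_r\}}(b^V_r-c(r,V_r))\big]dr+\frac12\,\E\int_s^te^{Lr}d\ell^V_r .
\end{align*}
For $V=Y$, both terms on the second line are non-negative. For $V=Z^n$, the first of them is non-positive. Moreover, if $k\in\Gamma_i$, then $\ell^{Z^n}$ is constant on $[t_i,t_{i+1}]$. Indeed, $Z^n_r\ne k_r$ for $t_i\le r<\rho_i$, and the quadratic variation of $Z^n$ is constant on $[\rho_i,t_{i+1}]$.

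Let $S(t)=\sup_k d^n(t,k)^+$, which is bounded. Subtracting the two identities and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:gron}
d^n(t,k)\le d^n(t_l,k)+2L\int_{t_l}^tS(r)\,dr\qquad\mbox{if }l\le i,\quad k\in\Gamma_l\cap\dots\cap\Gamma_i,\quad t\in[t_i,t_{i+1}].
\end{equation}
Now let $k\in\R$ and $t\in[t_i,t_{i+1}]$ be arbitrary. The set $\Gamma_0$ is empty because $\mu_0\icv\cL(Y_0)$. So there is a largest $j\le i$ with $k\notin\Gamma_j$. By \eqref{eq:mod}, $d^n(\cdot,k)\le2\eps_n$ on $[t_j,t_{j+1}]$. If $j<i$, we then apply \eqref{eq:gron} with $l=j+1$. In both cases $d^n(t,k)\le2\eps_n+2L\int_0^tS(r)dr$. Taking the supremum in $k$ and using Gronwall's lemma proves $(ii)$.
\end{proof}

The next lemma shows that, in the limit, no volatility is lost on the barrier.

\begin{Lemma}[The contact set]\label{lem:contact}
Let $Y\in\cH^1$ be a supersolution of $\cE(c,\sigma)$. Let $Z\in\cH^1$ satisfy $b^Z_t\le c(t,Z_t)$ and $C^Z\le C^Y$ on $[0,T]\times\R$. Then, for every Borel subset $B$ of $\Gamma=\{C^Z=C^Y\}$,
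\[
\E\int_0^T\1_B(t,Z_t)\,\sigma^2(t,Z_t)\,dt\le\E\int_0^T\1_B(t,Z_t)\,a^Z_t\,dt .
\]
\end{Lemma}

\begin{proof}
Write $\mu_t=\cL(Z_t)$, $\nu_t=\cL(Y_t)$ and $D=C^Z-C^Y$.

\smallskip
{\sc Step 1} ({\em Comparison of the masses}). At a point $(t,z)\in\Gamma$, the convex functions $C^Z(t,\cdot)\le C^Y(t,\cdot)$ touch. Their one-sided derivatives therefore satisfy
\begin{equation}\label{eq:slopes}
\partial_z^-C^Y\le\partial_z^-C^Z\le\partial_z^+C^Z\le\partial_z^+C^Y .
\end{equation}
Since $\mu_t([z,z'])=\partial_z^+C^Z(t,z')-\partial_z^-C^Z(t,z)$, and similarly for $\nu_t$, we get $\mu_t([z,z'])\le\nu_t([z,z'])$ whenever $z\le z'$ lie in the section $\Gamma^t=\{z:(t,z)\in\Gamma\}$. A compact subset of $\Gamma^t$ is the decreasing intersection of finite disjoint unions of such intervals, as one sees by removing its gaps one at a time. By inner regularity,
\begin{equation}\label{eq:mass}
\mu_t\le\nu_t\quad\mbox{as measures on }\Gamma^t .
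\end{equation}

{\sc Step 2} ({\em Comparison of the local times}). Let $(t,z)\in\Gamma$ with $\nu_t(\{z\})=0$. The four derivatives in \eqref{eq:slopes} are then equal, so $\mu_t((z,\infty))=\nu_t((z,\infty))$. We have
\[
c(t,y)\1_{\{y>z\}}=h_{t,z}(y)-L(y-z)^++c(t,z)\1_{\{y>z\}} .
\]
The last two terms have the same integral under $\mu_t$ and $\nu_t$. By \eqref{eq:h}, $\int_{(z,\infty)}c(t,y)(\mu_t-\nu_t)(dy)\le0$. Each $\nu_t$ has at most countably many atoms. By Fubini's theorem, for a.e.\ $z$,
\begin{equation}\label{eq:drift}
\E\big[b^Z_t\1_{\{Z_t>z\}}\big]\le\E\big[b^Y_t\1_{\{Y_t>z\}}\big]\quad\mbox{for a.e.\ $t$ such that }D(t,z)=0 .
\end{equation}
By \eqref{eq:tanaka}, $t\mapsto D(t,z)$ is continuous with finite variation. The Stieltjes measure of such a function vanishes on each of its level sets, by the chain rule $\int_s^t\1_{\{0\}}(D)\,dD=\int_{D(s,z)}^{D(t,z)}\1_{\{0\}}(u)\,du=0$. Combining this with \eqref{eq:tanaka} and \eqref{eq:drift}, we obtain, for a.e.\ $z$,
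\begin{equation}\label{eq:lt}
\lambda^Y_z\le\lambda^Z_z\quad\mbox{as measures on }\{t:(t,z)\in\Gamma\}.
\end{equation}

{\sc Step 3} ({\em Conclusion}). We use \eqref{eq:mass}, then $\sigma^2(t,Y_t)\le a^Y_t$, and finally \eqref{eq:lt} together with \eqref{eq:occ}:
\[
\E\int_0^T(\1_B\sigma^2)(t,Z_t)\,dt\le\E\int_0^T(\1_B\sigma^2)(t,Y_t)\,dt\le\E\int_0^T\1_B(t,Y_t)\,a^Y_t\,dt\le\E\int_0^T\1_B(t,Z_t)\,a^Z_t\,dt .\qedhere
\]
\end{proof}

A second scheme, whose barrier is a path, compares drifts without pathwise uniqueness.

\begin{Proposition}\label{prop:drift}
Let $X$ be an It\^o process with $b^X_t\le b(t,X_t)$ and $a^X_t=\sigma^2(t,X_t)$. Then a copy of $X$ and a solution $Z$ of $\cE(b,\sigma)$ can be defined on one probability space so that $Z_0=X_0$ and $X\le Z$.
\end{Proposition}

\begin{proof}
The process $A_t=\int_0^t(b(r,X_r)-b^X_r)dr$ is continuous and non-decreasing. Set $t_i=iT/n$ and $Z^n_0=X_0$. Given $Z^n_{t_i}\ge X_{t_i}$, continue $Z^n$ with the conditional law $P_{t_i,Z^n_{t_i}}$, using randomness independent of the filtration of $X$ and of the earlier steps, until
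\[
\rho_i=\inf\{t\ge t_i:Z^n_t=X_t\}\wedge t_{i+1}.
\]
On $[\rho_i,t_{i+1}]$, let $Z^n$ be the pathwise solution of $dZ^n_t=b(t,Z^n_t)dt+dM^X_t$. In the enlarged filtration, $X$ keeps its decomposition, and $Z^n$ is an It\^o process with drift $b(t,Z^n_t)$.

If $\rho_i<t_{i+1}$, the gap $G=Z^n-X$ vanishes at $\rho_i$ and solves $dG_t=\kappa_tG_t\,dt+dA_t$ on $[\rho_i,t_{i+1}]$, with $|\kappa|\le L$. Hence $0\le G_t\le e^{LT}(A_t-A_{\rho_i})$ on this interval. It follows that $Z^n\ge X$ throughout, and that $a^{Z^n}_t=\sigma^2(t,Z^n_t)$ on $\{\Delta^n_t>0\}$, where
\[
\Delta^n_t=Z^n_t-X_t-e^{LT}\big(A_t-A_{(t-T/n)^+}\big).
\]

We have $a^{Z^n}_t\le L^2(1+|Z^n_t|+|X_t|)^2$. Stopping when $|X|$ reaches a large level and applying Kolmogorov's criterion shows that $(Z^n)$ is tight. Along a subsequence,
\[
(Z^n,X,M^X,\Delta^n)\Rightarrow(Z,X,M^X,Z-X),
\]
with $Z_0=X_0$ and $Z\ge X$. By F2, $M^X$ and $M=Z-Z_0-\int_0^\cdot b(r,Z_r)dr$ are local martingales in the filtration of the limit. Proposition~\ref{prop:lim}$(a)$ gives $d\langle M\rangle_t=\sigma^2(t,Z_t)dt$ on $\{Z>X\}$.

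The occupation formula for $Z-X$ gives $\int_0^T\1_{\{Z_t=X_t\}}d\langle M-M^X\rangle_t=0$. Thus, on $\{Z=X\}$, we have $d\langle M\rangle_t=d\langle M^X\rangle_t=\sigma^2(t,X_t)dt=\sigma^2(t,Z_t)dt$. Therefore $Z$ is a solution.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:marg}]
$(a)$ Let $Z^n$ be given by Proposition~\ref{prop:scheme} with $\mu_0=\cL(X_0)$. Along a subsequence, $Z^n\Rightarrow Z$. By uniform integrability, the convergence also holds in the $1$-Wasserstein distance on $\cC$. Hence $D^n$ converges uniformly on $[0,T]\times\R$ to the continuous function $D=C^Z-C^Y$, and $D\le0$ by $(ii)$.

Apply Proposition~\ref{prop:lim} with $\Delta^n_t=-D^n(t,Z^n_t)$ and $\Delta_t=-D(t,Z_t)$. It shows that $Z\in\cS(\mu_0)$ and $a^Z_t\le\sigma^2(t,Z_t)$, with equality when $(t,Z_t)\notin\Gamma=\{D=0\}$. Next apply Lemma~\ref{lem:contact} to $B=\Gamma\cap\{|z|\le R\}$, for which both sides are finite, and let $R\to\infty$. This shows that equality also holds when $(t,Z_t)\in\Gamma$. So $Z$ solves $\cE(b,\sigma)$, and it has the law of $X$ by F1. Therefore $C^X=C^Z\le C^Y$, that is, $X_t\icv Y_t$ for all $t$.

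When $b=c$, we may take for $Y$ a solution of the same equation. As in~\cite{JP}, the choice $X_0=x\le y=Y_0$ gives the monotonicity of $x\mapsto\E f(X^x_t)$. The choice $X_0=\alpha x+(1-\alpha)y$ and $\cL(Y_0)=\alpha\delta_x+(1-\alpha)\delta_y$ gives its convexity.

$(b)$ The functions $\E X_t$ and $\E Y_t$ solve the linear equation $\dot m=c(t,m)$ with the same initial value, so they are equal. With $(a)$, this gives $X_t\cvx Y_t$. Convexity is propagated by the same two-point argument.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
$(a)$ One implication is Theorem~\ref{thm:marg}. Conversely, two solutions from $(s,x)$ are supersolutions in $\cH^1$. They dominate each other at every time, so they have the same one-dimensional marginals. For locally bounded Borel coefficients, uniqueness of these marginals from every starting point implies uniqueness in law (\cite[Proposition 5.4.27]{KS}, applied to the space-time process).

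$(b)$ Let $s<T$. If $X_s=Y_s=x$, continuity of the coefficients gives
\[
\E(X_{s+h}-x)^+=\sigma(s,x)\sqrt{h/(2\pi)}+o(\sqrt h),
\]
and likewise for $Y$. Hence $\sigma(s,x)\le\vartheta(s,x)$. If $X_s=\alpha x+(1-\alpha)y$ and $\cL(Y_s)=\alpha\delta_x+(1-\alpha)\delta_y$, differentiating $\E X_t\le\E Y_t$ at $t=s$ gives
\[
b(s,\alpha x+(1-\alpha)y)\le\alpha\beta(s,x)+(1-\alpha)\beta(s,y).
\]
Both inequalities extend to $s=T$ by continuity. The lower convex envelope $c(s,\cdot)$ of $\beta(s,\cdot)$ thus lies between $b$ and $\beta$. It is Borel, being an infimum of continuous functions of $(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Fix $m\ge1$, put $t_k=kT/m$, and write $U_{0:k}=(U_{t_0},\dots,U_{t_k})$.

\smallskip
{\sc Step 1} ({\em Propagation over one period}). Consider a well-posed equation with convex drift and kernels $P_{s,t}$. For $f\in\cD_p^\uparrow(\R^{k+2})$, set
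\[
\tilde f(x,z)=\int f(x,y)\,P_{t_k,t_{k+1}}(z,dy),\qquad T_kf(x)=\tilde f(x,x_k),\qquad x=(x_0,\dots,x_k).
\]
By Lemma~\ref{lem:feller} and \eqref{eq:mom}, $\tilde f$ is continuous, non-decreasing, and has growth of order $p$. It is directionally convex in $x$, by integration. It is convex in $z$, by Theorem~\ref{thm:marg}. Its increments in $x_i$ are non-decreasing in $z$, because $y\mapsto f(x+he_i,y)-f(x,y)$ is non-decreasing for $h>0$ and the kernel is stochastically monotone. Hence $\tilde f\in\cD_p^\uparrow$. The linear map $x\mapsto(x,x_k)$ preserves the order, so $T_kf\in\cD_p^\uparrow(\R^{k+1})$. When the drift is affine, the same argument with Theorem~\ref{thm:marg}$(b)$ shows that $T_k$ preserves $\cD_p$.

For $f\in\cD_p^\uparrow(\R^{m+1})$, or $f\in\cD_p(\R^{m+1})$ in the affine case, we define $f_m=f$ and $f_k=T_kf_{k+1}$. All these functions belong to the same class as $f$.

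\smallskip
{\sc Step 2} ({\em Finitely many instants under {\rm(A)}}). We use the kernels of $\cE(c,\sigma)$. Let $s<t$ and $H\in\cF_s$ with $\P(H)>0$. Under $\P(\cdot\,|H)$, the process $Y$ is a supersolution in $\cH^1$ on $[s,T]$. Compare it, by Theorem~\ref{thm:marg}, with the solution having initial law $\cL(Y_s|H)$. For each $z$, this gives
\[
\E\Big[\1_H\int(y-z)^+P_{s,t}(Y_s,dy)\Big]\le\E\big[\1_H(Y_t-z)^+\big].
\]
Letting $H$ vary and $z$ range over the rationals, we obtain
\[
P_{s,t}(Y_s,\cdot)\icv\cL(Y_t|\cF_s)\quad\mbox{a.s.}
\]
In case $(b)$ the means of these two laws agree, so $\icv$ may be replaced by $\cvx$. Since $f_{k+1}$ is convex in its last variable, and non-decreasing in case $(a)$, it follows that $\E f_k(Y_{0:k})\le\E f_{k+1}(Y_{0:k+1})$. If $Z$ solves $\cE(c,\sigma)$ with $\cL(Z_0)=\cL(X_0)$, the Markov property and the ordering of the initial values give
\begin{equation}\label{eq:fdA}
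\E f(Z_{0:m})=\E f_0(X_0)\le\E f_0(Y_0)\le\E f(Y_{0:m}).
\end{equation}

{\sc Step 3} ({\em Finitely many instants under {\rm(B)}}). We now define $T_k$ with the kernels of $\cE(\beta,\vartheta)$. Theorem~\ref{thm:marg} with $c=\beta$ shows that, from every starting point, the kernel of $\cE(b,\sigma)$ is dominated for $\icv$ by that of $\cE(\beta,\vartheta)$. The Markov property of $X$ yields $\E f_{k+1}(X_{0:k+1})\le\E f_k(X_{0:k})$. Hence
\begin{equation}\label{eq:fdB}
\E f(X_{0:m})\le\E f_0(X_0)\le\E f_0(Y_0)=\E f(Y_{0:m}).
\end{equation}

{\sc Step 4} ({\em Whole paths}). Let $i_m:\R^{m+1}\to\cC$ be the piecewise affine interpolation on the grid $(t_k)$. It is linear and preserves the order and the sup-norm. So $f=F\circ i_m$ belongs to $\cD_p$ or $\cD_p^\uparrow$ when $F$ does. For $U\in\cH^p$, dominated convergence gives $\E F(i_m(U_{0:m}))\to\E F(U)$ as $m\to\infty$.

Under (B), \eqref{eq:fdB} therefore gives $\E F(X)\le\E F(Y)$. Under (A), \eqref{eq:fdA} gives $\E F(Z)\le\E F(Y)$. In case $(b)$, $X$ has the law of $Z$. In case $(a)$, $F$ is non-decreasing, and Proposition~\ref{prop:drift}, applied with the drift $c$, gives $\E F(X)\le\E F(Z)$. This proves $(a)$ and $(b)$. Assertion $(c)$ follows from them by the choices of initial laws made in the proof of Theorem~\ref{thm:marg}.
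\end{proof}

\small
\normalsize

\appendix
\section{Proof of Lemma~\ref{lem:kry}}\label{app}

Let $U'$ be an independent copy of $U$, and let $\phi_\eps$ be the centred Gaussian density with variance $\eps$. The function $\psi=\frac12|\cdot|*\phi_{2\eps}$ satisfies $|\psi'|\le\frac12$ and $\psi''=\phi_{2\eps}$. It\^o's formula for $\psi(U-U')$ gives
\[
\E\int_0^T\frac{a^U_t+a^{U'}_t}2\,\phi_{2\eps}(U_t-U'_t)\,dt
=\E\big[\psi(U_T-U'_T)-\psi(U_0-U'_0)\big]-\E\int_0^T\psi'(U_t-U'_t)\big(b^U_t-b^{U'}_t\big)dt\le K.
\]
Set $m_t(dx)=\E\big[\sqrt{a^U_t}\,\1_{\{U_t\in dx\}}\big]$. The measure $dt\,m_t(dx)$ is finite because $U\in\cH^1$. By independence and the identity $\phi_\eps*\phi_\eps=\phi_{2\eps}$,
\[
\int_0^T\|m_t*\phi_\eps\|_{L^2(\R)}^2\,dt=\E\int_0^T\sqrt{a^U_ta^{U'}_t}\;\phi_{2\eps}(U_t-U'_t)\,dt\le K .
\]
Letting $\eps\to0$, we obtain $\big|\iint g\,m_t(dx)\,dt\big|\le\sqrt K\,\|g\|_{L^2}$ for every continuous $g$ with compact support. Hence $dt\,m_t(dx)$ has a density whose $L^2$ norm is at most $\sqrt K$, and the lemma follows from the Cauchy--Schwarz inequality. \qed

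\end{document}
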